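\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem*{conventions}{Conventions}

\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\RR}{\mathbf R}
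\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\tw}{\mathbin{\widetilde\times}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Syzygies of Projected Richardson Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound all syzygies of projected Richardson varieties, in every Lie type and every characteristic. Over the homogeneous coordinate ring of $G/P$, the $i$th syzygies have degree at most $ai$, where $a\le 6$ is the largest coefficient of the highest root of $G$. This constant is optimal for every simple group. For the $a$th power of any ample line bundle, all these resolutions are linear and all the coordinate rings are Koszul. In particular, Lagrangian and orthogonal positroid varieties are Koszul in their Pl\"ucker embeddings. The proof rests on a filtration of ideal sheaves, built from canonical bases, which replaces the cyclic symmetry of the Grassmannian.
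\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the work of Hodge \cite{Hod}, a central purpose of standard monomial theory has been to control the equations of subvarieties of a flag variety $G/P$ and the relations among those equations. For Schubert varieties the answer is as simple as possible. Ramanathan \cite{Ram} proved that they are cut out of $G/P$ by linear forms. Bezrukavnikov \cite{Bez} and Inamdar--Mehta \cite{IM} proved that their coordinate rings are Koszul and have linear resolutions over the coordinate ring of $G/P$. The equations of Richardson varieties were determined by Brion--Lakshmibai \cite{BL} and Lakshmibai--Littelmann \cite{LL}.

This paper treats the higher syzygies of \emph{projected Richardson varieties}, the images in $G/P$ of Richardson varieties in $G/B$. Knutson--Lam--Speyer \cite{KLS14} showed that they are normal, Cohen--Macaulay and compatibly Frobenius split. In the Grassmannian they are the positroid varieties, which are intersections of cyclically rotated Schubert varieties and are cut out by Pl\"ucker coordinates \cite[Theorem~5.15]{KLS13}. Cyclic symmetry also underlies Lam's canonical basis for their coordinate rings \cite{Lam} and the standard monomials and Gr\"obner bases of Almousa--Gao--Huang \cite{AGH}. Chang--Enugandla--Hlavinka \cite{CEH} have since constructed compatible degenerations to unions of toric varieties.

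There are two obstacles to a general theory. First, standard monomials do not give good bounds on syzygies: the Gr\"obner basis of \cite{AGH} contains a cubic already for a hyperplane section of $\mathrm{Gr}(3,5)$. Second, a general $G/P$ has no cyclic symmetry, and its projected Richardson varieties need not be cut out by linear forms. We overcome both, as follows.
\begin{itemize}
\item We bound the degrees of all syzygies, independently of the rank of $G$, and deduce the Koszul property for a uniformly bounded power of any ample line bundle.
\item We show that the constant in this bound is optimal for every simple group.
\item We construct filtrations of ideal sheaves which exist in every $G/P$ and play the role of the rotated standard monomial theories of the Grassmannian.
\end{itemize}

\subsection{Syzygies and the Koszul property}
Let $G$ be a simple, simply connected group over an algebraically closed field $\kk$ of any characteristic. Let $W$ be its Weyl group, and let $\alpha_i$ and $\omega_i$, for $i\in I$, be its simple roots and fundamental weights, numbered as in Bourbaki. For $k\in I$, set
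\[
a_k:=\max\{\langle\omega_i,w\alpha_k^\vee\rangle: i\in I,\ w\in W\}.
\]
This is the largest coefficient of the dominant coroot of the same length as $\alpha_k^\vee$. Its values are:
\[
\begin{array}{c|ccccccccc}
&A_n&B_n\ (n\ge3)&C_n\ (n\ge2)&D_n\ (n\ge4)&E_6&E_7&E_8&F_4&G_2\\ \hline
\alpha_k\text{ long}&1&2&1&2&3&4&6&3&2\\
\alpha_k\text{ short}&&2&2&&&&&4&3
\end{array}
\]
Thus $a(G):=\max_k a_k$ is the largest coefficient of the highest root.

Fix a dominant weight $\lambda\ne0$, and let $G/P$ be the flag variety on which $\cL_\lambda$ is ample. For a projected Richardson variety $\Pi\subseteq G/P$, let $\kk[\Pi]$ be its homogeneous coordinate ring in the embedding by $\cL_\lambda$. We put $\kk[\emptyset]=\kk$ and
\[
m(\lambda):=\max\left\{\left\lceil\frac{a_k}{\langle\lambda,\alpha_k^\vee\rangle}\right\rceil:\langle\lambda,\alpha_k^\vee\rangle>0\right\}\le a(G)\le6 .
\]
Recall that a graded module over a standard graded algebra $A$ has a \textbf{linear resolution} if its $i$th $\Tor$ with $\kk$ is concentrated in degree $i$ for all $i$. The algebra $A$ is \textbf{Koszul} if $\kk$ has a linear resolution.

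\begin{thmA}[Theorem~\ref{thm:syz} $+$ Theorem~\ref{thm:relative}]
Let $\Pi$ be a projected Richardson variety, possibly $G/P$ itself. Let $\Pi'\subseteq\Pi$ be a projected Richardson variety or the empty set. Then
\[
\Tor_i^{\kk[\Pi]}(\kk[\Pi'],\kk)_d=0\qquad\text{for all } i\ge0\text{ and } d>m(\lambda)\,i .
\]
In particular, if $m(\lambda)=1$, then every $\kk[\Pi]$ is Koszul and every $\kk[\Pi']$ has a linear resolution over it.
\end{thmA}

The condition $m(\lambda)=1$ holds in type $A$, and for the Pl\"ucker embeddings of the Lagrangian and maximal orthogonal Grassmannians. It holds for the square of any ample line bundle in classical type, and for the sixth power in any type. Section~\ref{sec:syz} also contains consequences for ordinary Betti numbers and for characters.

\subsection{Optimality}
The numbers $a_k$ occur as degrees of projected Richardson divisors.

\begin{thmB}[Theorem~\ref{thm:sharp}]
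Suppose that the node $k$ is minuscule or cominuscule, or that $(G,k)$ is $(E_8,8)$, $(F_4,4)$ or $(G_2,1)$. For every $\lambda=d\omega_k$ with $d\geq 1$, the bound in Theorem~A is attained with $i=1$ and $\Pi=G/P$. Consequently, the following are equivalent:
\begin{enumerate}
\item the ideal of every projected Richardson variety is generated by linear forms;
\item every $\kk[\Pi]$ has a linear resolution over $\kk[G/P]$;
\item $d\ge a_k$.
\end{enumerate}
If $2d<a_k$, then some $\kk[\Pi]$ is not Koszul.
\end{thmB}

Every simple group has such a node with $a_k=a(G)$. The bound can also be attained in arbitrarily large homological degree.

\begin{example}\label{ex:intro}
Let $G=\mathrm{Sp}_{2n}$ and $\lambda=\omega_1$. Then $G/P=\mathbb P^{2n-1}$, with coordinates $x_{\pm1},\dots,x_{\pm n}$, and $m(\lambda)=2$. For $2i\le n$, the equations
\[
x_1x_{-1}+x_2x_{-2}=x_3x_{-3}+x_4x_{-4}=\dots=x_{2i-1}x_{-(2i-1)}+x_{2i}x_{-2i}=0
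\]
define a projected Richardson variety (Example~\ref{ex:sp}). It is a complete intersection, so its $i$th syzygy has degree exactly $2i$.
\end{example}

We leave two questions open. We do not decide whether every $\kk[\Pi]$ is Koszul in the range $a_k/2\le d<a_k$. We also do not determine the best constant for each individual parabolic subgroup.

\subsection{A replacement for cyclic symmetry}
Let $\pi:G/B\to G/P$ be the projection, let $X^w$ be a Schubert variety, and let $X_u$ be an opposite Schubert variety. For a dominant weight $\chi$, let $P_\chi\supseteq B$ be the stabilizer of the highest weight line of weight $\chi$. We cut $\pi(X_u\cap X^w)$ out of $\pi(X_u)$ by the subvarieties
\[
\pi(X_u\cap P_{\omega_i}X^w),\qquad i\in I .
\]
These take the place of the rotated Schubert varieties. They are usually not translates of Schubert varieties, but their ideal sheaves behave similarly.

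\begin{thmC}[Theorem~\ref{thm:filtration}]
Let $\chi$ be dominant, and let $Y\subseteq G/B$ be closed and $P_\chi$-stable. Let $\mu$ be a character of $P$ such that $\langle\mu+\nu,\alpha_k^\vee\rangle\ge0$ for every $\nu\in W\chi$ and every simple root $\alpha_k$ outside the Levi subgroup of $P$. Then the ideal sheaf of $\pi(X_u\cap Y)$ in $\pi(X_u)$, tensored with $\cL_\mu$, has a finite filtration whose subquotients are structure sheaves of projected Richardson varieties.
\end{thmC}

Theorem~A follows from Theorem~C by an induction on homological degree, in the spirit of the Koszul filtrations of Conca--Trung--Valla \cite{CTV}. To prove Theorem~C, we use the filtrations behind the $K$-theoretic Chevalley formula \cite{PR,Mat,LS,BL} twice, once on each side of $B\backslash G/B$. Between the two uses we apply the inversion $g\mapsto g^{-1}$, and we group the subquotients of the first filtration into representations of the Levi subgroup. The form of the result was suggested by He--Lam's comparison of projected Richardson varieties with affine Schubert varieties \cite{HL}, since the coefficients of the highest coroot are levels of affine fundamental weights. The proof itself uses only the finite-dimensional group $G$.

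\section{Flag varieties and projected Richardson varieties}\label{sec:background}

\begin{conventions}
Fix opposite Borel subgroups $B,B_-$ with $T=B\cap B_-$. All parabolic subgroups contain $B$. Let $L\supseteq T$ be the Levi subgroup of $P$, let $J\subset I$ index its simple roots, and let $w_J$ be the longest element of its Weyl group $W_J$. Set $\rho=\sum_i\omega_i$.

For a character $\nu$ of a parabolic subgroup $R$, put $\cL_\nu=G\times^R\kk_{-\nu}$. We use the same symbol for its pullbacks and restrictions. For dominant $\chi$, we write $H^0(\chi)=H^0(G/B,\cL_\chi)$. This is the dual of the Weyl module $V(\chi)$.

Closed subsets carry their reduced structure, $\cI_Y$ denotes the ideal sheaf of $Y$, and unions may be empty.
\end{conventions}

\subsection{Richardson varieties and their projections}
The \textbf{Schubert varieties} and \textbf{opposite Schubert varieties} in $G/B$ are
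\[
X^w=\overline{BwB/B}\qquad\text{and}\qquad X_u=\overline{B_-uB/B}.
\]
Translation by the longest element $w_0$ exchanges the two families. The intersection $X_u^w=X_u\cap X^w$ is nonempty exactly when $u\le w$, and is then a \textbf{Richardson variety}. Its image $\Pi_u^w=\pi(X_u^w)$ is a \textbf{projected Richardson variety}. A subset of $G/B$ is \textbf{$\chi$-saturated} if it is the preimage of a subset of $G/P_\chi$.

\begin{prop}\label{prop:known}
The following statements hold over $\kk$.
\begin{enumerate}
\item The scheme-theoretic intersection of two unions of Richardson varieties is reduced, and is a union of Richardson varieties \cite[\S2.3]{BK}.
\item We have $\RR\pi_*\cO_{X_u^w}=\cO_{\Pi_u^w}$ and $H^{>0}(\Pi_u^w,\cO)=0$ \cite[Theorem~4.5]{KLS14}, \cite{BL}.
\item If $Y\subseteq G/P$ is a union of projected Richardson varieties and $\cL$ is ample, then $H^{>0}(G/P,\cI_Y\otimes\cL)=0$. This follows from the compatible splitting of \cite{KLS14}; see \cite[\S\S1.2 and 1.6]{BK}.
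\item If $X^z$ is $\chi$-saturated, then $\cI_{X^z}\otimes\cL_\chi$ is globally generated \cite{Ram}, \cite[\S3.5]{BK}.
\item Let $R=R_1\cap R_2$ be parabolic subgroups. A Schubert or opposite Schubert variety in $G/R$ is the intersection of the preimages of its images in $G/R_1$ and $G/R_2$. This is Deodhar's criterion \cite[Theorem~2.6.1]{BB}.
\end{enumerate}
\end{prop}

By (2) and (3), every projected Richardson variety $\Pi$ satisfies
\begin{equation}\label{eq:sections}
\kk[\Pi]=\bigoplus_{d\ge0}H^0(\Pi,\cL_{d\lambda}),\qquad H^{>0}(\Pi,\cL_{d\lambda})=0\quad(d\ge0).
\end{equation}

We also use the following standard transversality statement.

\begin{lemma}\label{lem:tor}
If $\cF$ is a $B$-equivariant coherent sheaf on $G/B$, then $\cF\Lot\cO_{X_u}=\cF\otimes\cO_{X_u}$. In particular, if $Y$ is a union of Schubert varieties, then $\cO_Y\Lot\cO_{X_u}=\cO_{Y\cap X_u}$, and $\cI_Y\Lot\cO_{X_u}$ is the ideal sheaf of $Y\cap X_u$ in $X_u$.
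\end{lemma}
\begin{proof}
The action map $B\times X_u\to G/B$ is flat, because $B\times X_u$ is open in $G\times^{B_-}X_u$, which maps $G$-equivariantly to $G/B$. So the derived pullback of $\cF$ along the action map is a sheaf. By equivariance, it is isomorphic to the pullback of $\cF\Lot\cO_{X_u}$ along the projection to $X_u$. This proves the first claim. The others follow from Proposition~\ref{prop:known}(1).
\end{proof}

\subsection{Twisted products}
Let $R$ be a parabolic subgroup, and let $Z\subseteq G/R$ be a union of Schubert varieties. For a closed subset $X\subseteq G/B$, define
\[
X\tw Z:=\{(gB,gz): gB\in X,\ z\in Z\}\subseteq G/B\times G/R,
\qquad X\cdot Z:=\pr_2(X\tw Z).
\]
The first projection $X\tw Z\to X$ is a locally trivial bundle with fiber $Z$. The next lemma is well known for irreducible $Z$. We include a proof in Appendix~\ref{app:conv}.

\begin{lemma}\label{lem:conv}
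If $X$ is a Schubert or opposite Schubert variety, then $\RR\pr_{2*}\cO_{X\tw Z}=\cO_{X\cdot Z}$.
\end{lemma}

Now suppose that $R\subseteq P$ and that $X^y\subseteq G/B$ is $R$-stable. Set
\begin{equation}\label{eq:Xi}
\Xi:=P\times^RX^y=\{(pR,x)\in P/R\times G/B: p^{-1}x\in X^y\}.
\end{equation}
Let $f:\Xi\to P/R$ and $q:\Xi\to G/B$ be the projections. The map $f$ is a locally trivial bundle.

\begin{lemma}\label{lem:split}
Let $Z\subseteq P/R$ be a union of Schubert varieties, and let $\cM$ be ample on $P/R\times G/B$. Then $H^{>0}(\Xi,f^*\cI_Z\otimes\cM)=0$, and the restriction map
\[
H^0(P/R\times G/B,\cI_{Z\times G/B}\otimes\cM)\longrightarrow H^0(\Xi,f^*\cI_Z\otimes\cM)
\]
is surjective.
\end{lemma}
\begin{proof}
In positive characteristic, $G/B\times G/B$ has a Frobenius splitting compatible with every $X^v\tw X^{v'}$ \cite[\S2.3]{BK}. It induces a splitting of $G/R\times G/B$ compatible with the images of these varieties. In particular, it is compatible with $P/R\times G/B$, with $Z\times G/B$, and with $\Xi$.

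Hence the ideal sheaves of $Z\times G/B$ and of $(Z\times G/B)\cup\Xi$ in $P/R\times G/B$ have no higher cohomology after tensoring with $\cM$. The same holds in characteristic zero by semicontinuity \cite[\S1.6]{BK}. The quotient of the first ideal sheaf by the second is $f^*\cI_Z$, and both claims follow.
\end{proof}

\section{Canonical bases and Schubert filtrations}\label{sec:canonical}

In this section we filter ideal sheaves on Schubert varieties by structure sheaves of Schubert varieties (Proposition~\ref{prop:chevalley}). Filtrations of this kind are due to Mathieu \cite{Mat} and Littelmann--Seshadri \cite{LS}; see also \cite{BL,LL}. We construct them from canonical bases, because Section~\ref{sec:parabolic} needs a basis that is also compatible with restriction to $L$.

\subsection{Demazure crystals}
Let $\mathbf U$ be the quantum group of $G$, and let $\mathbf V(\chi)$ be its simple module of highest weight $\chi$. We write $\cB(\chi)$ for its canonical basis, for the corresponding crystal, and for the specialized basis of $V(\chi)$. Its highest weight element is $b_\chi$. Let $\{p_b\}$ be the dual basis of $H^0(\chi)$. The crystal data are denoted by $e_i,f_i,\varepsilon_i,\varphi_i$, and $e_i^{\max}b:=e_i^{\varepsilon_i(b)}b$.

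The \textbf{Demazure crystals} $\cB^w(\chi)\subseteq\cB(\chi)$ are defined by $\cB^e(\chi)=\{b_\chi\}$ and
\begin{equation}\label{eq:demazure}
\cB^{\max(w,s_iw)}(\chi)=\{b: e_i^{\max}b\in\cB^w(\chi)\}.
\end{equation}
Kashiwara \cite{Kas} proved that $\cB^w(\chi)$ spans the quantum Demazure module, which is a $\mathbf U^+$-submodule of $\mathbf V(\chi)$. He also proved the \textbf{string property}: an $i$-string meets $\cB^w(\chi)$ in the empty set, in its top element, or in the whole string. The sections $p_b$ with $b\notin\cB^w(\chi)$ vanish on $X^w$. The others restrict to a basis of $H^0(X^w,\cL_\chi)$ in every characteristic, by surjectivity of restriction and the Demazure character formula \cite[Chapter~3]{BK}.

We follow Kashiwara's convention for tensor products, so that
\begin{equation}\label{eq:emax}
e_i^{\max}(b\otimes b')=e_i^{\max}b\otimes e_i^{r}b',\qquad r=\max(0,\varepsilon_i(b')-\varphi_i(b)).
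\end{equation}
We identify $\cB(\chi+\xi)$ with the component of $b_\chi\otimes b_\xi$ in $\cB(\chi)\otimes\cB(\xi)$. The next lemma is the crystal form of the Pittie--Ram formula \cite{PR}.

\begin{lemma}\label{lem:crystal}
Let $z\in W$ and $b\in\cB(\chi)$, and consider the sets
\[
\{b'\in\cB(\xi): b\otimes b'\in\cB^z(\chi+\xi)\}
\]
for dominant $\xi$. If $b\notin\cB^z(\chi)$, they are empty. Otherwise there is an element $y(b,z)\in W$, independent of $\xi$, such that they equal $\cB^{y(b,z)}(\xi)$.
\end{lemma}
\begin{proof}
The case $z=e$ is clear. Let $z=s_iz'>z'$. By \eqref{eq:demazure} and \eqref{eq:emax}, the condition on $b'$ is that $e_i^{\max}b\otimes e_i^rb'\in\cB^{z'}(\chi+\xi)$. If $b\notin\cB^z(\chi)$, then $e_i^{\max}b\notin\cB^{z'}(\chi)$, so by induction the condition never holds. Otherwise it says that $e_i^rb'\in\cB^{y'}(\xi)$, where $y'=y(e_i^{\max}b,z')$.

If $\varphi_i(b)=0$, then $e_i^rb'=e_i^{\max}b'$, and we take $y(b,z)=\max(y',s_iy')$. If $\varphi_i(b)>0$, then either $r=0$, or neither $b'$ nor $e_i^rb'$ is the top of its string. By the string property, the condition is then equivalent to $b'\in\cB^{y'}(\xi)$, and we take $y(b,z)=y'$.
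\end{proof}

\subsection{Products of dual canonical basis elements}
We recall Lusztig's canonical basis $\{b\diamond b'\}$ of $\mathbf V(\chi)\otimes\mathbf V(\xi)$ \cite[\S27.3]{Lus}. To match \eqref{eq:emax}, we list the tensor factors in the order opposite to his. This basis has the following properties.
\begin{enumerate}
\item[(a)] The element $b\diamond b'$ is $b\otimes b'$ plus a $\mathbb Z[v^{\pm1}]$-combination of tensors $b_1\otimes b_1'$ with $\wt b_1>\wt b$.
\item[(b)] If $M\subseteq\mathbf V(\chi)$ is a $\mathbf U^+$-submodule spanned by a subset of $\cB(\chi)$, then $b\diamond b'\in M\otimes\mathbf V(\xi)$ for all $b$ in that subset.
\item[(c)] The Cartan embedding $\iota:\mathbf V(\chi+\xi)\to\mathbf V(\chi)\otimes\mathbf V(\xi)$ sends the canonical basis element indexed by $b\otimes b'\in\cB(\chi+\xi)$ to $b\diamond b'$.
\end{enumerate}
Here (a) is \cite[Theorem~27.3.2]{Lus} and (c) is \cite[Proposition~27.1.7]{Lus}. For (b), note that the quasi-$R$-matrix lies in a completion of $\mathbf U^+\otimes\mathbf U^-$. Hence $M\otimes\mathbf V(\xi)$ is stable under the bar involution, and the construction of $b\diamond b'$ takes place inside it.

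All three statements specialize to $\kk$ at $v=1$. There $\iota$ is dual to the multiplication map $H^0(\chi)\otimes H^0(\xi)\to H^0(\chi+\xi)$. We set $p_{b\otimes b'}=0$ if $b\otimes b'\notin\cB(\chi+\xi)$.

\begin{definition}
A subset $\Sigma\subseteq\cB(\chi)$ is \textbf{lower} if its complement spans a $\mathbf U^+$-submodule of $\mathbf V(\chi)$. For a lower set $\Sigma$, define
\[
N(\Sigma):=\bigoplus_{d\ge0}\ \sum_{b\in\Sigma}p_b\cdot H^0(d\rho)\ \subseteq\ \bigoplus_{d\ge0}H^0(\chi+d\rho).
\]
\end{definition}

This is a $B$-stable graded module over $\mathbb A:=\bigoplus_{d\ge0}H^0(d\rho)$, so it defines a $B$-stable subsheaf of $\cL_\chi$ on $G/B=\operatorname{Proj}\mathbb A$. Intersections of lower sets are lower.

\begin{lemma}\label{lem:product}
Let $\Sigma$ be lower.
\begin{enumerate}
\item The $p_{b\otimes b'}$ with $b\in\Sigma$ and $b\otimes b'\in\cB(\chi+d\rho)$ form a basis of $N(\Sigma)_d$. In particular, $N(\Sigma)\cap N(\Sigma')=N(\Sigma\cap\Sigma')$ for every lower set $\Sigma'$.
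\item If $b\in\Sigma$ and $\Sigma\setminus\{b\}$ is lower, then $p_bp_{b'}\equiv p_{b\otimes b'}$ modulo $N(\Sigma\setminus\{b\})$ for all $b'\in\cB(d\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $M\subseteq V(\chi)$ be the span of the complement of $\Sigma$. The annihilator of $N(\Sigma)_d$ in $V(\chi+d\rho)$ is $\iota^{-1}(M\otimes V(d\rho))$. By (a) and (b), the $b\diamond b'$ with $b\notin\Sigma$ form a basis of $M\otimes V(d\rho)$. By (c), the annihilator is therefore spanned by the elements $b\otimes b'$ of $\cB(\chi+d\rho)$ with $b\notin\Sigma$. This proves (1).

For (2), it remains to find the coefficient of $p_{b\otimes b''}$ in $p_bp_{b'}$. By (c), this is the coefficient of $b\otimes b'$ in $b\diamond b''$. By (a), it is $1$ if $b''=b'$ and $0$ otherwise.
\end{proof}

\subsection{Schubert filtrations}
Let $Y=\bigcup_tX^{z_t}$ be a $\chi$-saturated union of Schubert varieties, written as the union of its components. Each component is again $\chi$-saturated. Define the lower set
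\[
\Sigma_Y:=\cB(\chi)\setminus\bigcup_t\cB^{z_t}(\chi).
\]
Then
\begin{equation}\label{eq:idealY}
\text{the sheaf associated with $N(\Sigma_Y)$ is $\cI_Y\otimes\cL_\chi$.}
\end{equation}
For irreducible $Y$ this is Proposition~\ref{prop:known}(4), and for empty $Y$ it is the global generation of $\cL_\chi$. The general case follows by taking intersections, using Lemma~\ref{lem:product}(1).

\begin{prop}\label{prop:chevalley}
Let $Y$ be a $\chi$-saturated union of Schubert varieties, and let $z\in W$. Then the ideal sheaf of $X^z\cap Y$ in $X^z$, tensored with $\cL_\chi$, has a finite filtration whose subquotients are structure sheaves of Schubert varieties. The same holds with opposite Schubert varieties throughout.
\end{prop}
\begin{proof}
List $\Sigma_Y$ as $b_1,b_2,\dots$, with weights of weakly increasing height. Every initial segment $\Sigma_t=\{b_1,\dots,b_t\}$ is lower. Let $N_t$ be the image of $N(\Sigma_t)$ in $\bigoplus_dH^0(X^z,\cL_{\chi+d\rho})$. By \eqref{eq:idealY} and Proposition~\ref{prop:known}(1), the modules $N_t$ define a filtration of the sheaf in question.

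By Lemma~\ref{lem:product}(1), the space $(N_t/N_{t-1})_d$ has as a basis the $p_{b_t\otimes b'}$ with $b_t\otimes b'\in\cB^z(\chi+d\rho)$. By Lemma~\ref{lem:crystal}, it is zero if $b_t\notin\cB^z(\chi)$. Otherwise this basis is indexed by $b'\in\cB^y(d\rho)$, where $y=y(b_t,z)$. By Lemma~\ref{lem:product}(2), multiplication by $p_{b_t}$ is then a surjection $\mathbb A\to N_t/N_{t-1}$ whose kernel is spanned by the $p_{b'}$ with $b'\notin\cB^y(d\rho)$. This kernel is the ideal of $X^y$, so the associated subquotient is $\cO_{X^y}$.

The last assertion follows by translating by $w_0$.
\end{proof}

\section{A parabolic filtration}\label{sec:parabolic}

We now filter $\cI_Y\otimes\cL_\chi$ in a coarser way, with one step for each $L$-component of $\cB(\chi)$. For an $L$-dominant weight $\nu$, let $R_\nu\subseteq P$ be the parabolic subgroup whose Levi subgroup has simple roots $\{\alpha_j: j\in J,\ \langle\nu,\alpha_j^\vee\rangle=0\}$. Then $\cL_\nu$ is ample on $P/R_\nu$.

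\begin{prop}\label{prop:parabolic}
Let $Y$ be a $\chi$-saturated union of Schubert varieties. Then $\cI_Y\otimes\cL_\chi$ has a finite $B$-stable filtration in which each subquotient is $B$-equivariantly isomorphic to a sheaf of the form
\[
q_*f^*(\cI_Z\otimes\cL_\nu)=\RR q_*f^*(\cI_Z\otimes\cL_\nu).
\]
Here $\nu$ is an $L$-dominant weight of $V(\chi)$, the set $Z\subseteq P/R_\nu$ is a union of Schubert varieties, and $f,q$ are the projections from $\Xi=P\times^{R_\nu}X^y$ for some $R_\nu$-stable Schubert variety $X^y$.
\end{prop}

\subsection{Restriction to the Levi subgroup}
An \textbf{$L$-component} of a crystal is a connected component for the operators $e_j,f_j$ with $j\in J$.

Let $\mathbf U_L\subseteq\mathbf U$ be the quantum group of $L$. Every $\mathbf V(\chi)$ is a based $\mathbf U_L$-module, and so is every subquotient by submodules spanned by canonical basis elements \cite[\S27.1]{Lus}. We use the following consequence of \cite[Proposition~27.1.7]{Lus}.
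\begin{enumerate}
\item[(d)] In a based $\mathbf U_L$-module, an $L$-component whose highest weight is maximal spans a simple submodule, and is the canonical basis of that submodule.
\end{enumerate}
Apply (d) repeatedly to quotients. This shows that the specialization of a based $\mathbf U_L$-module to $\kk$ is filtered by Weyl modules, one for each $L$-component. In particular, it is generated as an $L$-module by the highest elements of its $L$-components.

We also need the known branching rule for Demazure crystals.

\begin{lemma}\label{lem:branch}
If $C$ is an $L$-component of $\cB(\chi)$, then $C\cap\cB^z(\chi)$ is empty or is a Demazure crystal of $L$ in $C$.
\end{lemma}
\begin{proof}
By \cite{LLM,Jos}, for dominant $\xi$ the set $b_\xi\otimes\cB^z(\chi)$ meets each component of $\cB(\xi)\otimes\cB(\chi)$ in the empty set or in a Demazure crystal. Take $\xi=n\sum_{k\notin J}\omega_k$ with $n\gg0$. On $b_\xi\otimes\cB(\chi)$, the operators $e_j,f_j$ with $j\in J$ act on the second factor, and the $e_k$ with $k\notin J$ act by zero.

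Let $\nu$ be the highest weight of $C$. It follows that a component isomorphic to $\cB(\xi+\nu)$ meets $b_\xi\otimes\cB(\chi)$ exactly in $b_\xi\otimes C$. So $b_\xi\otimes(C\cap\cB^z(\chi))$, if nonempty, equals $\cB^x(\xi+\nu)$ for some $x$, which we take of minimal length. The weight $x(\xi+\nu)$ differs from $\xi+\nu$ by a combination of the $\alpha_j$ with $j\in J$. Hence $x\in W_J$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:parabolic}}
Define the \textbf{depth} of $b\in\cB(\chi)$ to be the sum of the coefficients of the $\alpha_k$, $k\notin J$, in $\chi-\wt b$. It is constant on $L$-components. List the $L$-components $C_1,C_2,\dots$ by weakly decreasing depth. Within each depth, list them by weakly increasing height of the highest weight. Put $\Sigma_t=C_1\cup\dots\cup C_t$, and let $M_t$ be the span of the complement of $\Sigma_t$.

The $\mathbf U_L$-module $\mathbf V(\chi)$ is the direct sum of its parts of fixed depth. By (d), each $M_t$ is therefore a $\mathbf U_L$-submodule, and $M_{t-1}/M_t$ is simple with canonical basis $C_t$. The generators $E_k$ with $k\notin J$ lower the depth, so they send $M_{t-1}$ into $M_t$. Thus every $\Sigma_t$ is lower. After specialization, $M_t$ is a $P$-submodule of $V(\chi)$, and $M_{t-1}/M_t$ is a Weyl module for $L$ on which the unipotent radical of $P$ acts trivially.

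Fix $t$. Write $C=C_t$, let $c$ be its highest element, and put $\nu=\wt c$ and $R=R_\nu$. Consider the graded $\mathbb A$-modules
\[
N:=N(\Sigma_t)/N(\Sigma_{t-1}),\qquad \overline N:=N(\Sigma_t)/N(\Sigma_t\setminus\{c\}).
\]
The module $N$ is $P$-equivariant. It is generated by $N_0=(M_{t-1}/M_t)^*=H^0(P/R,\cL_\nu)$.

\medskip
\noindent\textbf{Step 1.} \emph{The module $\overline N$.}
The set $\Sigma_t\setminus\{c\}$ is lower. By Lemmas~\ref{lem:crystal} and~\ref{lem:product}, multiplication by $p_c$ gives an isomorphism
\[
\kk_{-\nu}\otimes\bigoplus_dH^0(X^y,\cL_{d\rho})\cong\overline N,\qquad y=y(c,w_0).
\]
The group $R$ stabilizes the highest weight line of $M_{t-1}/M_t$. So $\overline N$ is an $R$-equivariant quotient of $N$, and its support $X^y$ is $R$-stable. Define $\Xi$ by \eqref{eq:Xi}, and put $\cM_d=\cL_\nu\boxtimes\cL_{d\rho}$.

\medskip
\noindent\textbf{Step 2.} \emph{The module $N$.}
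Frobenius reciprocity turns the $R$-equivariant map $N\to\overline N$ into $P$-equivariant maps
\[
\theta:N_d\longrightarrow\operatorname{Ind}_R^P\overline N_d=H^0(\Xi,\cM_d),
\]
where $\theta(s)$ is the function sending $p\in P$ to the image of $p^{-1}s$ in $\overline N_d$. Together they form an $\mathbb A$-linear map. The composite
\begin{equation}\label{eq:composite}
H^0(P/R,\cL_\nu)\otimes H^0(d\rho)\longrightarrow N_d\xrightarrow{\ \theta\ }H^0(\Xi,\cM_d)
\end{equation}
is restriction from $P/R\times G/B$.

We claim that $\theta$ is injective. Its kernel is a $P$-submodule that maps to zero in $\overline N_d$. So it suffices to show that $\overline N_d^{\,*}$ generates $N_d^*$ as an $L$-module. By Lemma~\ref{lem:product}(1) and its proof,
\[
N_d^*=\iota^{-1}(M_{t-1}\otimes V(d\rho))\,/\,\iota^{-1}(M_t\otimes V(d\rho)).
\]
This is the specialization of a based $\mathbf U_L$-module with basis $(C\otimes\cB(d\rho))\cap\cB(\chi+d\rho)$. It is therefore generated by the highest elements of the $L$-components of this basis. By \eqref{eq:emax}, they all have the form $c\otimes b'$, and such elements lie in $\overline N_d^{\,*}$. This proves the claim.

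\medskip
\noindent\textbf{Step 3.} \emph{The ideal of $Y$.}
By \eqref{eq:idealY}, the modules $N(\Sigma_t\cap\Sigma_Y)$ define a $B$-stable filtration of $\cI_Y\otimes\cL_\chi$. By Lemma~\ref{lem:product}(1), the $t$th subquotient is the submodule $N'\subseteq N$ generated by the $p_b$ with $b\in C\cap\Sigma_Y$.

By Lemma~\ref{lem:branch}, the set $C\setminus\Sigma_Y$ is a union of Demazure crystals of $L$. Let $Z\subseteq P/R$ be the corresponding union of Schubert varieties. Then $N'_0=H^0(P/R,\cI_Z\otimes\cL_\nu)$. By \eqref{eq:composite}, Lemma~\ref{lem:split} and Step~2, the map $\theta$ restricts to isomorphisms
\[
N'_d\cong H^0(\Xi,f^*\cI_Z\otimes\cM_d)\qquad(d\ge1).
\]
Hence the sheaf associated with $N'$ is $q_*f^*(\cI_Z\otimes\cL_\nu)$. Lemma~\ref{lem:split} also gives $H^{>0}(\Xi,f^*\cI_Z\otimes\cM_d)=0$ for all $d\ge1$. Since $\cL_\rho$ is ample on $G/B$, the higher direct images vanish. \qed

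\section{Ideal sheaves in \texorpdfstring{$G/P$}{G/P}}\label{sec:filtration}

In this section we prove Theorem~C. We apply Proposition~\ref{prop:parabolic} to the inverse of $Y$ and then invert the resulting filtration. This turns each weight $\nu$ into a line bundle on $G/R_\nu$. The twist by $\cL_\mu$ makes that line bundle dominant, so that Proposition~\ref{prop:chevalley} can be applied on the side of $X_u$.

\begin{definition}
A complex of sheaves on $G/P$ has a \textbf{Richardson filtration} if it is quasi-isomorphic to a coherent sheaf with a finite filtration whose subquotients are structure sheaves of projected Richardson varieties.
\end{definition}

If the two outer terms of a distinguished triangle have Richardson filtrations, then so does the middle term.

\begin{theorem}\label{thm:filtration}
Let $\chi$ be dominant, let $Y\subseteq G/B$ be closed and $P_\chi$-stable, and let $u\in W$. Let $\mu$ be a character of $P$ such that
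\begin{equation}\label{eq:level}
\langle\mu+\nu,\alpha_k^\vee\rangle\ge0\qquad\text{for all }\nu\in W\chi\text{ and }k\notin J.
\end{equation}
Then $\RR\pi_*(\cI_Y\Lot\cO_{X_u})$ is the ideal sheaf of $\pi(X_u\cap Y)$ in $\pi(X_u)$, and its tensor product with $\cL_\mu$ has a Richardson filtration.
\end{theorem}

\begin{example}
Let $G=\mathrm{Sp}_4$ and $G/P=\mathbb P^3$, and take $\chi=\omega_2$ and $u=s_2$. Let $Y$ be the divisor of flags whose Lagrangian plane meets the $B$-stable Lagrangian plane. Then $\pi(X_u)=\mathbb P^3$, and $\pi(X_u\cap Y)$ is the quadric $x_1x_{-1}+x_2x_{-2}=0$. The only $L$-component that contributes in Proposition~\ref{prop:parabolic} has highest weight $\nu=\omega_2-2\omega_1$. The weight $\nu+d\omega_1$ is dominant exactly when $d\ge2$, which matches the degree of the quadric.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:filtration}]
By Lemma~\ref{lem:tor}, the complex $\cI_Y\Lot\cO_{X_u}$ is the ideal sheaf of $X_u\cap Y$ in $X_u$. Since $\pi_*\cO_{X_u}=\cO_{\pi(X_u)}$, its direct image is the ideal sheaf of $\pi(X_u\cap Y)$ in $\pi(X_u)$. So it suffices to show that $\RR\pi_*(\cI_Y\Lot\cO_{X_u})\otimes\cL_\mu$ has a Richardson filtration.

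\medskip
\noindent\textbf{Step 1.} \emph{Inversion.}
A $B$-equivariant coherent sheaf on $G/B$ is the same as a $B\times B$-equivariant coherent sheaf on $G$. So $g\mapsto g^{-1}$ induces an exact involution $\cF\mapsto\cF^\dagger$ on such sheaves. Let $Y^{-1}$ be the union of the $X^{z^{-1}}$ with $X^z\subseteq Y$. It is $\chi$-saturated, because $Y$ is $P_\chi$-stable. The pullback of $\cL_\chi$ to $G$ is trivial as a left-equivariant line bundle. Forgetting equivariance, we therefore have
\[
(\cI_{Y^{-1}}\otimes\cL_\chi)^\dagger\cong\cI_Y .
\]
By Proposition~\ref{prop:parabolic}, the sheaf $\cI_Y$ is thus filtered by sheaves $\cG^\dagger$, where
\[
\cG=\RR q_*f^*(\cI_Z\otimes\cL_\nu)
\]
is attached to some $\nu$, $R=R_\nu$, $Z$ and $y$. It is enough to give a Richardson filtration of
\[
\cF:=\RR\pi_*(\cG^\dagger\Lot\cO_{X_u})\otimes\cL_\mu .
\]

\medskip
\noindent\textbf{Step 2.} \emph{A formula for $\cG^\dagger$.}
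Write $G/B\xrightarrow{\tau}G/R\xrightarrow{\sigma}G/P$ for the projections. Since $X^y$ is $R$-stable, we have $X^{y^{-1}}=\tau^{-1}(X')$ for a Schubert variety $X'\subseteq G/R$. Set
\[
\cX:=(G/B)\tw(P/R)=G/B\times_{G/P}G/R,\qquad \cZ:=(G/B)\tw Z\subseteq\cX .
\]
The projections $\pr_1:\cX\to G/B$ and $\pr_2:\cX\to G/R$ are smooth. Let $\cI_\cZ$ be the ideal sheaf of $\cZ$ in $\cX$.

The base change of $q:\Xi\to G/B$ along the flat map $h\mapsto h^{-1}B$ is
\[
\Xi'=\{(h,pR)\in G\times P/R: p^{-1}h^{-1}B\in X^y\}=\{(h,pR): hpR\in X'\}.
\]
The group $B$ acts by $(h,pR)\cdot b=(hb,b^{-1}pR)$. The map $(h,pR)\mapsto(hB,hpR)$ identifies the quotient of $G\times P/R$ with $\cX$, and the quotient of $\Xi'$ with $\pr_2^{-1}(X')$. The pullback of $\cI_Z\otimes\cL_\nu$ to $G\times P/R$ descends to $\cI_\cZ\otimes\pr_2^*\cL_\nu$. Its derived restriction to $\Xi'$ is its ordinary restriction, since $\Xi'\to P/R$ is flat. Flat base change now gives
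\[
\cG^\dagger=\RR\pr_{1*}\bigl(\cI_\cZ\Lot\pr_2^*(\cO_{X'}\otimes\cL_\nu)\bigr).
\]
Put $\eta=\nu+\mu$. Since $\pi\circ\pr_1=\sigma\circ\pr_2$, the projection formula yields
\begin{equation}\label{eq:F}
\cF=\RR\sigma_*(\cO_{X'}\Lot\cJ\otimes\cL_\eta),\qquad
\cJ:=\RR\pr_{2*}(\cI_\cZ\Lot\pr_1^*\cO_{X_u}).
\end{equation}

\medskip
\noindent\textbf{Step 3.} \emph{The complex $\cJ$.}
Both $\cX$ and $\cZ$ are flat over $G/B$. Hence $\cI_\cZ\Lot\pr_1^*\cO_{X_u}$ is the ideal sheaf of $X_u\tw Z$ in $X_u\tw(P/R)$. By Lemma~\ref{lem:conv}, $\cJ$ is the ideal sheaf of $E$ in $D$, where
\[
E:=X_u\cdot Z,\qquad D:=X_u\cdot(P/R)=\sigma^{-1}(\pi(X_u)).
\]
The set $D$ is an opposite Schubert variety in $G/R$. The set $E$ is the union of the opposite Schubert varieties $X_u\cdot Z'$, where $Z'$ runs over the components of $Z$. Each of these has image $\pi(X_u)$ in $G/P$, because $Z'$ is a nonempty subset of $P/R$.

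The weight $\nu$ lies in the convex hull of $W\chi$, so \eqref{eq:level} gives $\langle\eta,\alpha_k^\vee\rangle\ge0$ for $k\notin J$. For $j\in J$, we have $\langle\eta,\alpha_j^\vee\rangle=\langle\nu,\alpha_j^\vee\rangle\ge0$. Thus $\eta$ is dominant and $P\cap P_\eta=R$. By Proposition~\ref{prop:known}(5), each $X_u\cdot Z'$ is the intersection of $D$ with the preimage of an opposite Schubert variety in $G/P_\eta$. It follows that
\[
\tau^{-1}(E)=\tau^{-1}(D)\cap Y'
\]
for an $\eta$-saturated union $Y'$ of opposite Schubert varieties. By Proposition~\ref{prop:chevalley}, the sheaf $\tau^*\cJ\otimes\cL_\eta$ has a filtration with subquotients of the form $\cO_{X_z}$.

\medskip
\noindent\textbf{Step 4.} \emph{Conclusion.}
The map $\tau$ is smooth and $\RR\tau_*\cO_{G/B}=\cO_{G/R}$. So \eqref{eq:F} can be rewritten as
\[
\cF=\RR\pi_*\bigl(\cO_{X^{y^{-1}}}\Lot\tau^*\cJ\otimes\cL_\eta\bigr).
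\]
By Step~3, this is an iterated extension of complexes $\RR\pi_*(\cO_{X^{y^{-1}}}\Lot\cO_{X_z})$. By Lemma~\ref{lem:tor} and Proposition~\ref{prop:known}(2), each of them is zero or is the structure sheaf of $\Pi_z^{y^{-1}}$.
\end{proof}

\section{Syzygies of projected Richardson varieties}\label{sec:syz}

We now deduce Theorem~A and prove Theorem~B. Write $A=\kk[G/P]$ and $m=m(\lambda)$. For a finitely generated graded module $M$ over a standard graded algebra $S$, put
\[
t_i^S(M):=\sup\{d:\Tor_i^S(M,\kk)_d\ne0\}.
\]
For a coherent sheaf $\cF$ on $G/P$, put $\cF(d)=\cF\otimes\cL_{d\lambda}$ and $\Gamma(\cF)=\bigoplus_{d\ge0}H^0(\cF(d))$. By \eqref{eq:sections}, a Richardson filtration of $\cF$ induces a filtration of the $A$-module $\Gamma(\cF)$ with subquotients of the form $\kk[\Pi]$.

\subsection{A resolution by ideals}
Fix $\Pi=\Pi_u^w$. For $K\subseteq I$, define
\[
Y_K:=\bigcup_{i\in K}P_{\omega_i}X^w\subseteq G/B .
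\]
This is a closed subset. Let $\cF_K$ be the ideal sheaf of $\pi(X_u\cap Y_K)$ in $\pi(X_u)$. Set
\[
M_\emptyset:=\kk[\pi(X_u)],\qquad M_K:=\bigoplus_{d\ge1}H^0(\cF_K(d))\quad(K\ne\emptyset).
\]

\begin{prop}\label{prop:resolution}
The sheaf $\cF_K(m|K|)$ has a Richardson filtration for every $K\subseteq I$. Moreover, there is an exact sequence of graded $A$-modules
\begin{equation}\label{eq:resolution}
0\to M_I\to\dots\to\bigoplus_{|K|=2}M_K\to\bigoplus_{|K|=1}M_K\to M_\emptyset\to\kk[\Pi]\to0 .
\end{equation}
\end{prop}
\begin{proof}
The set $Y_K$ is $P_\chi$-stable for $\chi=\sum_{i\in K}\omega_i$. For $x\in W$ and $k\notin J$, we have
\[
\langle x\chi,\alpha_k^\vee\rangle=\sum_{i\in K}\langle\omega_i,x^{-1}\alpha_k^\vee\rangle\ge-|K|\,a_k\ge-m|K|\,\langle\lambda,\alpha_k^\vee\rangle .
\]
So Theorem~\ref{thm:filtration} applies with $\mu=m|K|\lambda$. This proves the first claim.

Let $\cI_K\subseteq\cO_{X_u}$ be the ideal sheaf of $X_u\cap Y_K$. Then $\cI_K=\bigcap_{i\in K}\cI_{\{i\}}$. Applying Proposition~\ref{prop:known}(5) repeatedly to $X^{w^{-1}}$ and inverting, we get $X^w=\bigcap_iP_{\omega_i}X^w$. By Proposition~\ref{prop:known}(1), every ideal obtained from the $\cI_{\{i\}}$ by sums and intersections is radical. Hence these ideals generate a distributive lattice, and $\sum_i\cI_{\{i\}}$ is the ideal of $X_u^w$. By Lemma~\ref{lem:distributive}, the sequence
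\[
0\to\cI_I\to\dots\to\bigoplus_{|K|=1}\cI_K\to\cO_{X_u}\to\cO_{X_u^w}\to0
\]
is exact.

By Theorem~\ref{thm:filtration} and Proposition~\ref{prop:known}(2), no term has higher direct images under $\pi$. We obtain an exact sequence with terms $\cF_K$, ending in $\cO_\Pi$. Each $\cF_K$ is a quotient of two ideal sheaves of unions of projected Richardson varieties. So by Proposition~\ref{prop:known}(3), all terms have vanishing higher cohomology after twisting by $d\ge1$. Taking sections gives \eqref{eq:resolution} in positive degrees. In degree zero, \eqref{eq:resolution} is the identity map of $\kk$.
\end{proof}

\subsection{The degree bound}

\begin{theorem}\label{thm:syz}
If $M=\kk$, or if $M=\kk[\Pi]$ for a projected Richardson variety $\Pi$, then $t_i^A(M)\le mi$ for all $i\ge0$.
\end{theorem}
\begin{proof}
We induct on $i$, treating all these modules at once. The case $i=0$ is clear. Let $i\ge1$. By the inductive hypothesis,
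\begin{equation}\label{eq:inductive}
t_j^A(\Gamma(\cF))\le mj\qquad\text{for }j<i
\end{equation}
whenever $\cF$ has a Richardson filtration.

First let $X\subseteq G/P$ be an opposite Schubert variety or the empty set. Its ideal in $A$ is $\Gamma(\cI_X(1))(-1)$. Apply Proposition~\ref{prop:chevalley} to $\pi^{-1}(X)\subseteq G/B$ with $\chi=\lambda$, and push forward to $G/P$. This gives a Richardson filtration of $\cI_X(1)$. By \eqref{eq:inductive},
\[
t_i^A(\kk[X])\le 1+m(i-1)\le mi .
\]
This covers the modules $\kk$ and $M_\emptyset$.

Now let $\Pi$ be arbitrary. By \eqref{eq:resolution},
\[
t_i^A(\kk[\Pi])\le\max\{t^A_{i-|K|}(M_K): |K|\le i\}.
\]
Suppose that $s=|K|$ satisfies $1\le s\le i$. The part of $M_K$ in degrees at least $ms$ is the submodule $\Gamma(\cF_K(ms))(-ms)$. The quotient is filtered by copies of $\kk(-d)$ with $d<ms$. Proposition~\ref{prop:resolution}, \eqref{eq:inductive} and the inductive hypothesis for $\kk$ therefore give
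\[
t^A_{i-s}(M_K)\le ms+m(i-s)=mi . \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:relative}
Let $\Pi$ be a projected Richardson variety, and let $\Pi'\subseteq\Pi$ be a projected Richardson variety or the empty set. Then $t_i^{\kk[\Pi]}(\kk[\Pi'])\le mi$ for all $i\ge0$.
\end{theorem}
\begin{proof}
Put $S=\kk[\Pi]$ and $M=\kk[\Pi']$. Consider the change of rings spectral sequence
\[
E^2_{p,q}=\Tor_p^S(M,\kk)\otimes_\kk\Tor_q^A(S,\kk)\ \Longrightarrow\ \Tor^A_{p+q}(M,\kk).
\]
We induct on $i$. The differentials leaving position $(i,0)$ land in subquotients of $E^2_{i-r,r-1}$ with $r\ge2$. By induction and Theorem~\ref{thm:syz}, these vanish in degrees greater than $m(i-1)$. So in degrees greater than $mi$, the space $E^2_{i,0}=\Tor_i^S(M,\kk)$ is a quotient of $\Tor_i^A(M,\kk)$. The latter vanishes in those degrees by Theorem~\ref{thm:syz}.
\end{proof}

Minimality of a resolution forces these $\Tor$ groups to vanish in degrees less than $i$. So the resolutions are linear when $m=1$, and Theorem~A is proved.

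\begin{cor}
Let $\Pi$ be a projected Richardson variety.
\begin{enumerate}
\item The graded Betti numbers of $\kk[\Pi]$ over the polynomial ring $\operatorname{Sym}H^0(\lambda)$ satisfy $\beta_{i,d}=0$ for $d>\max(2,m)\,i$. In classical types, $\beta_{i,d}=0$ for $d>2i$ and every $\lambda$.
\item If $m=1$, the $T$-equivariant Hilbert series satisfy
\[
\frac{\Hilb(\kk[\Pi];-t)}{\Hilb(A;-t)}=\sum_{i\ge0}\ch\bigl(\Tor_i^A(\kk[\Pi],\kk)\bigr)\,t^i .
\]
In particular, the left-hand side has nonnegative coefficients.
\end{enumerate}
\end{cor}
\begin{proof}
The ring $A$ is Koszul \cite{Bez,IM}, so its $q$th syzygies over $\operatorname{Sym}H^0(\lambda)$ have degree at most $2q$; see \cite{ACI}. Part (1) follows from Theorem~\ref{thm:syz} and the change of rings spectral sequence for $\operatorname{Sym}H^0(\lambda)\to A$. Part (2) is the Euler characteristic of the $T$-equivariant linear resolution of $\kk[\Pi]$ over $A$.
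\end{proof}

For positroid varieties, part (2) converts the character formulas of \cite{AGH} into formulas for the characters of all these $\Tor$ groups.

\subsection{Divisors attaining the bound}
Let $P=P_{\omega_k}$ be maximal, so that $J=I\setminus\{k\}$. Put $w=w_0w_J$. Then $X^w\to G/P$ is birational.

\begin{lemma}\label{lem:divisor}
Let $j\in J$, and suppose that $\delta_j:=\langle\omega_j,w_J\alpha_k^\vee\rangle$ is positive. Then $\Pi_{s_j}^w$ is a divisor with ideal sheaf $\cL_{-\delta_j\omega_k}$.
\end{lemma}
\begin{proof}
The divisor $X_{s_j}$ has class $c_1(\cL_{\omega_j})$. By Chevalley's formula,
\[
[X_{s_j}\cap X^w]=\sum_\beta\langle\omega_j,\beta^\vee\rangle\,[X^{ws_\beta}],
\]
where the sum is over positive roots $\beta$ with $\ell(ws_\beta)=\ell(w)-1$. Only minimal coset representatives survive under $\pi_*$. The unique one of length $\ell(w)-1$ is $w_0s_kw_J$, which corresponds to $\beta=w_J\alpha_k$. Hence $\pi_*[X_{s_j}\cap X^w]=\delta_j\,c_1(\cL_{\omega_k})\ne0$. So $X_{s_j}^w$ is nonempty and generically finite over its image. By Proposition~\ref{prop:known}(2), it is birational to its image, and the claim follows.
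\end{proof}

\begin{theorem}\label{thm:sharp}
Suppose that $k$ is minuscule or cominuscule, or that $(G,k)$ is $(E_8,8)$, $(F_4,4)$ or $(G_2,1)$. Let $\lambda=d\omega_k$ with $d\geq1$. Then there is a projected Richardson variety $\Pi$ whose ideal in $A$ is nonzero and has initial degree $m(\lambda)=\lceil a_k/d\rceil$. In particular, $t_1^A(\kk[\Pi])=m(\lambda)$. If $2d<a_k$, then $\kk[\Pi]$ is not Koszul.
\end{theorem}
\begin{proof}
If $a_k=1$, take a Schubert divisor. Assume that $a_k\ge2$. Let $\vartheta$ be the dominant coroot of the same length as $\alpha_k^\vee$, and put $\gamma=w_J\alpha_k^\vee$. The coroot $\gamma$ is $L$-dominant, and its coefficient of $\alpha_k^\vee$ is $1$. If $\gamma$ is not dominant, then the coefficient of $\alpha_k^\vee$ in $s_k\gamma$ is at least $2$.

If $k$ is minuscule or cominuscule, the coefficient of $\alpha_k^\vee$ in $\vartheta$ is $1$. Hence $\gamma=\vartheta$. In the three remaining cases, that coefficient is $2$, and $\vartheta$ is the only coroot in which it is at least $2$. Hence $s_k\gamma=\vartheta$, so $\gamma=\vartheta-\alpha_k^\vee$. Explicitly, the coefficients of $\gamma$ are
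\[
(2,3,4,6,5,4,3,1)\ \text{ in }E_8,\qquad(2,4,3,1)\ \text{ in }F_4,\qquad(1,3)\ \text{ in }G_2 .
\]
In all cases, $\delta_j=a_k$ for some $j\in J$.

Let $\Pi=\Pi_{s_j}^w$. By Lemma~\ref{lem:divisor}, the degree $r$ part of its ideal is $H^0(G/P,\cL_{(rd-a_k)\omega_k})$. This is nonzero exactly when $r\ge\lceil a_k/d\rceil$. Together with Theorem~\ref{thm:syz}, this gives $t_1^A(\kk[\Pi])=m(\lambda)$. If $2d<a_k$, the initial degree is at least $3$. Then $\kk[\Pi]$ is not a quadratic algebra, so it is not Koszul.
\end{proof}

Theorems~\ref{thm:syz} and~\ref{thm:sharp} together give the equivalences in Theorem~B.

\begin{example}\label{ex:sp}
We verify Example~\ref{ex:intro}. Give $\kk^{2n}$ the symplectic form $\sum_r x_r\wedge x_{-r}$, and let $B$ stabilize the coordinate subspaces $E_j=\langle e_1,\dots,e_j\rangle$. Over a general point $x\in\mathbb P^{2n-1}$, the unique flag in $X^w$ is given by $F_j=\langle x\rangle+(E_j\cap x^\perp)$. It lies in $X_{s_j}$ exactly when some nonzero vector of $F_j$ has vanishing coordinates $1,\dots,j$. This says that $\sum_{r\le j}x_re_r$ is orthogonal to $x$. Thus for $2\le j\le n$,
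\[
\Pi_{s_j}^w=\{x_1x_{-1}+\dots+x_jx_{-j}=0\}.
\]
Similar boundary quadrics appear in the work of Pech--Rietsch--Williams \cite{PRW}.

The intersection of these divisors for $j=2,4,\dots,2i$ is the variety of Example~\ref{ex:intro}. It is defined by irreducible quadrics in disjoint sets of variables, so it is an integral complete intersection. An intersection of projected Richardson varieties is a union of them \cite{KLS14}, so this variety is itself a projected Richardson variety.
\end{example}

\appendix

\section{Convolution with a union of Schubert varieties}\label{app:conv}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
After translating by $w_0$, we may assume that $X=X^w$. Choose a reduced word $s_{i_1}\cdots s_{i_\ell}$ for $w$, and let $H_i$ be the minimal parabolic subgroup attached to $i$. The Bott--Samelson resolution of $X^w$ is rational \cite[Chapter~3]{BK}. By flat base change, we may therefore replace $X\tw Z$ with
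\[
H_{i_1}\times^B\dots\times^BH_{i_\ell}\times^BZ .
\]
By induction on $\ell$, it suffices to show that the multiplication map $\phi:H\times^BZ\to HZ$ satisfies $\RR\phi_*\cO=\cO_{HZ}$ for a minimal parabolic subgroup $H$.

Suppose first that $Z$ is irreducible. If $HZ=Z$, then $\phi$ is a trivial $\mathbb P^1$-bundle. Otherwise, one Bott--Samelson variety is a rational resolution of both the source and the target of $\phi$. The claim follows in both cases.

In general, write $Z=Z_1\cup Z_2$ with $Z_1$ and $Z_2$ smaller unions of Schubert varieties. Every $H$-orbit in $G/R$ contains a unique $B$-orbit that is closed in it. A closed $B$-stable set meets the $H$-orbit exactly when it contains this $B$-orbit. Hence
\[
HZ_1\cap HZ_2=H(Z_1\cap Z_2).
\]
This intersection and $Z_1\cap Z_2$ are reduced, by Proposition~\ref{prop:known}(1). The claim now follows from the Mayer--Vietoris sequences for $Z_1\cup Z_2$ and $HZ_1\cup HZ_2$, by induction on the number of $B$-orbits in $Z$.
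\end{proof}

\section{The complex of a distributive family of ideals}

The following lemma is standard; compare \cite[Appendix~B]{AGH}. It applies to ideal sheaves by working locally.

\begin{lemma}\label{lem:distributive}
Let $I_1,\dots,I_r$ be ideals of a commutative ring $S$ that generate a distributive lattice. Put $I_K=\bigcap_{i\in K}I_i$. Then the complex
\[
0\to I_{\{1,\dots,r\}}\to\dots\to\bigoplus_{|K|=2}I_K\to\bigoplus_{|K|=1}I_K\to S,
\]
whose maps are alternating sums of inclusions, is a resolution of $S/\sum_iI_i$.
\end{lemma}
\begin{proof}
We prove the statement more generally for submodules $I_i$ of a module $S$, by induction on $r$. The case $r=0$ is trivial. The complex is the cone of the natural map from the complex of $(I_i\cap I_r)_{i<r}$ in $I_r$ to the complex of $(I_i)_{i<r}$ in $S$. By induction, it is quasi-isomorphic to the cone of
\[
I_r\Big/\sum_{i<r}(I_i\cap I_r)\longrightarrow S\Big/\sum_{i<r}I_i .
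\]
This map is injective by distributivity, and its cokernel is $S/\sum_{i\le r}I_i$.
\end{proof}

\end{document}
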